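\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{question}{Open question}
\newtheorem{remark}{Remark}

\begin{document}

\title[The second term for the Bohr radius]{The second term in the
asymptotics of the Bohr radius of the polydisc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Bohr radius $K_n$ of the $n$-dimensional polydisc
satisfies $nK_n^2=\log n-\log\log n+O(1)$. This determines the second
term in the asymptotic expansion of~$K_n$.
\end{abstract}

\maketitle

By how much must a polydisc be shrunk before a bound on a power series
becomes a bound on the sum of the moduli of its terms? In one variable,
the answer has been known since 1914~\cite{Bohr}.

\begin{theorem}[Bohr]
If $\sum_{k\ge0}c_kz^k$ maps the unit disk into itself, then
$\sum_{k\ge0}|c_kz^k|<1$ for $|z|<1/3$, and no larger radius has this
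property.
\end{theorem}

In $n$ variables we write $f(z)=\sum_\alpha c_\alpha z^\alpha$, where
$\alpha$ runs over the $n$-tuples of nonnegative integers, and we put
$|\alpha|=\alpha_1+\dots+\alpha_n$. The \emph{Bohr radius} $K_n$ is the
largest number for which $|f|<1$ in the unit polydisc forces
$\sum_\alpha|c_\alpha z^\alpha|<1$ whenever $\max_j|z_j|<K_n$.

Boas and Khavinson \cite{BK} proved that
$1/(3\sqrt n\,)<K_n<2\sqrt{(\log n)/n}$ for $n>1$. Defant and Frerick
\cite{DF} brought a logarithmic factor into the lower bound, and Defant,
Frerick, Ortega-Cerd\`a, Ouna\"{\i}es, and Seip \cite{DFOOS} showed that
$\sqrt{(\log n)/n}$ is the true order of magnitude. Bayart, Pellegrino,
and Seoane-Sep\'ulveda \cite{BPS} then proved that
$K_n\sim\sqrt{(\log n)/n}$. The most precise earlier result that we know
is due to Pellegrino and Teixeira \cite[Theorem~D]{PT}, who recently
bounded the relative error in this formula by $O(\log\log n/\log n)$.
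Here we find the asymptotic value of that error.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that, as $n\to\infty$,
\[
\log n-\log\log n-C\le nK_n^2\le\log n-\log\log n+o(1).
\]
In particular,
\[
K_n=\sqrt{\frac{\log n}{n}}
\left(1-\frac{\log\log n}{2\log n}+O\Bigl(\frac1{\log n}\Bigr)\right).
\]
\end{theorem}

Thus $nK_n^2$ is known to within a bounded quantity, which our argument
does not identify.

\begin{question}
Does $nK_n^2-\log n+\log\log n$ converge, and if so, to what limit?
\end{question}

Behind Theorem~\ref{main} lies a two-sided estimate that holds over a
whole range of radii. Let $M_n(r)$ be the supremum of
$\sum_{\alpha\ne0}|c_\alpha|r^{|\alpha|}$ over all power series of
modulus less than~$1$ in the unit polydisc.

\begin{theorem}\label{majorant}
For each $A>1$ there is a constant $C_A$ such that, as $n\to\infty$,
\[
(1-o(1))\,re^{nr^2/2}\le M_n(r)\le C_A\,re^{nr^2/2},
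\]
uniformly for $A^{-1}\log n\le nr^2\le A\log n$.
\end{theorem}

To deduce Theorem~\ref{main}, fix a real number $c$ and define $r$ by
$nr^2=\log n-\log\log n+c$, so that $re^{nr^2/2}\to e^{c/2}$. If $c>0$,
then $M_n(r)>1$ for large~$n$, and hence $K_n\le r$. If instead
$C_2e^{c/2}<1/3$, then $M_n(r)\le1/3$ for large~$n$. Given $f$ of modulus
less than~$1$, the function $g=(f-c_0)/(1-\bar c_0f)$ has modulus less
than~$1$ and vanishes at the origin, and
\[
f=c_0+(1-|c_0|^2)\sum_{k\ge1}(-\bar c_0)^{k-1}g^k.
\]
The sum of the moduli of the terms of a power series is
submultiplicative, so
\[
\sum_\alpha|c_\alpha|r^{|\alpha|}
\le|c_0|+(1-|c_0|^2)\sum_{k\ge1}3^{-k}<1.
\]
Hence $K_n\ge r$ in this case, and Theorem~\ref{main} follows.

The proof of Theorem~\ref{majorant} needs some notation and three lemmas.
Throughout, $A$ is fixed, $n$ is sufficiently large, and
\[
L=\log n,\qquad p=r^2,\qquad t=np\in[L/A,\,AL].
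\]
The norms $\|\cdot\|_s$ and the inner product
$\langle\cdot,\cdot\rangle$ refer to normalized Lebesgue measure on the
torus. All polynomials are analytic, and $\widehat P(\alpha)$ is the
coefficient of $z^\alpha$ in~$P$. For a set $E$ of indices, we write
$|\alpha|_E=\sum_{j\in E}\alpha_j$. The value of $C$ may change from line
to line, but it never depends on $n$ or~$r$.

We use three standard estimates. First, if $P$ has degree at most~$k$ and
$s$ is a positive integer, then
\begin{equation}\label{hyper}
\|P\|_{2s}\le s^{k/2}\|P\|_2\qquad\text{and}\qquad
\|P\|_2\le2^k\|P\|_1.
\end{equation}
Indeed, a multi-index $\gamma$ is an ordered sum of $s$ multi-indices in
at most $s^{|\gamma|}$ ways, so the Cauchy--Schwarz inequality gives
$\|P^s\|_2^2\le s^{sk}\|P\|_2^{2s}$. The other inequality then follows
from $\|P\|_2\le\|P\|_1^{1/3}\|P\|_4^{2/3}$.

Second, if $P$ has degree at most~$k$, where $k\ge1$, then
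$|P|\le e\|P\|_\infty$ on the polydisc of radius $1+1/k$. Cauchy's
estimate on complex lines through a point $z$ of the torus therefore
gives
\begin{equation}\label{gradient}
\sum_j|\partial_jP(z)|\le ek\|P\|_\infty.
\end{equation}

Third, let $\nu(\alpha)=\prod_j(1-p)p^{\alpha_j}$. This is a probability
measure on multi-indices, and we denote by $\nu_X$ its marginal on a set
$X$ of coordinates. If $1\le\Lambda\le1/(2p)$, then the mean of
$\Lambda^{\alpha_j}$ is $(1-p)/(1-\Lambda p)\le e^{2\Lambda p}$. By
Markov's inequality,
\begin{equation}\label{tail}
\nu\{\alpha:|\alpha|_E\ge s\}\le\Lambda^{-s}\exp(2\Lambda p\,\#E).
\end{equation}

The first lemma is the main step toward the lower bound for~$K_n$. By
\eqref{hyper}, we have $|\langle F,Q\rangle|\le2^{\deg F}\|F\|_1$ when
$\|Q\|_2\le1$. The lemma removes the exponential factor, at the price of
a very small multiple of $\|F\|_\infty$, when $Q$ depends only weakly on
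individual variables.

\begin{lemma}\label{transport}
Let $F$ and $Q$ be polynomials in at most $n$ variables, with
$\deg F\le L$, $\deg Q\le L/30$, and $\|Q\|_2\le1$. Suppose that $B$ is a
set of indices and $\kappa$ is a positive integer such that
$|\alpha|_B\le\kappa$ whenever $\widehat Q(\alpha)\ne0$, and
\[
\sum_{\alpha:\,\alpha_i>0}|\widehat Q(\alpha)|^2\le n^{-1/2}
\qquad\text{for every }i\notin B.
\]
Then $|\langle F,Q\rangle|\le C(\|F\|_1+n^{-1}\|F\|_\infty)$, where $C$
depends only on~$\kappa$.
\end{lemma}

\begin{proof}
We may assume that there are exactly $n$ variables and that
$B=\{1,\dots,b\}$, where $b\ge0$. Deleting from $F$ the terms with
$|\alpha|_B>\kappa$ does not change $\langle F,Q\rangle$. It multiplies
$\|F\|_1$ and $\|F\|_\infty$ by at most $\kappa+1$, since projection onto
a fixed degree in $z_1,\dots,z_b$ is a contraction for both norms. So we
assume that $F$ has no such terms.

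Write $z_j=e^{2\pi i\theta_j}$, and regard $F$ and $Q$ as functions of
$\theta\in(\mathbb R/\mathbb Z)^n$. Let $\mathbb E_i$ denote integration
over $\theta_{i+1},\dots,\theta_n$, and put
\[
W=1+|Q|^2,\qquad W_i=\mathbb E_iW,\qquad \rho_i=W_i/W_{i-1}.
\]
For fixed $\theta_1,\dots,\theta_{i-1}$, the function $\rho_i$ is a
smooth positive probability density in~$\theta_i$. We first show that it
is usually close to~$1$ when $i>b$.

Split $Q=U_i+V_i$, where $V_i$ consists of the terms containing~$z_i$.
Set $\Gamma_i=(\mathbb E_{i-1}|U_i|^2)^{1/2}$ and
$\Delta_i=(\mathbb E_{i-1}|V_i|^2)^{1/2}$; these are functions of
$\theta_1,\dots,\theta_{i-1}$. Since $U_i$ is independent of $\theta_i$
and $V_i$ has mean zero in~$\theta_i$, we have
$W_{i-1}=1+\Gamma_i^2+\Delta_i^2$ and
\[
W_i-W_{i-1}=2\operatorname{Re}\mathbb E_i(V_i\overline{U_i})
+\mathbb E_i|V_i|^2-\Delta_i^2.
\]
Consequently,
\begin{equation}\label{close}
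\int_0^1|\rho_i-1|\,d\theta_i
\le\frac{2\Gamma_i\Delta_i+2\Delta_i^2}{1+\Gamma_i^2+\Delta_i^2}
\le2\Delta_i.
\end{equation}
Let $\delta=n^{-1/8}$. By Jensen's inequality and \eqref{hyper} with
$s=24$, the set where $\Delta_i>\delta$ has measure at most
\[
\delta^{-48}\|V_i\|_{48}^{48}
\le\bigl(n^{1/4}\,24^{L/30}\,n^{-1/2}\bigr)^{24}\le n^{-3},
\]
because $(\log24)/30<1/8$. Hence the set $\Omega$ on which
$\Delta_i\le\delta$ for all $i>b$ has a complement of measure at
most~$n^{-2}$.

Next define $h=(h_1,\dots,h_n)$ by
\[
h_i(\theta)=\int_0^{\theta_i}
\bigl(\rho_i(\theta_1,\dots,\theta_{i-1},x)-1\bigr)\,dx
\]
if $i>b$ and $\Delta_i\le\delta$, and by $h_i(\theta)=0$ otherwise. The
function $h_i$ is periodic, it depends only on
$\theta_1,\dots,\theta_i$, and $|h_i|\le2\delta$ by~\eqref{close}. For
$0\le\lambda\le1$, put
\[
T_\lambda(\theta)=\theta+\lambda h(\theta),\qquad
J_\lambda=\prod_i
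\Bigl(1+\lambda\frac{\partial h_i}{\partial\theta_i}\Bigr).
\]
When the earlier coordinates are fixed,
$\theta_i\mapsto\theta_i+\lambda h_i$ is an increasing diffeomorphism of
the circle. Changing variables one at a time, starting with $\theta_n$,
we obtain
\begin{equation}\label{change}
\int(\Psi\circ T_\lambda)\,J_\lambda=\int\Psi
\end{equation}
for every continuous function~$\Psi$. On $\Omega$, the inequality of the
arithmetic and geometric means gives
\[
J_\lambda=\prod_{i>b}(1-\lambda+\lambda\rho_i)
\ge\prod_{i>b}\rho_i^\lambda=(W/W_b)^\lambda.
\]
Since $W\ge1$ and $W_b\ge1$, it follows that
$|Q|\le W^\lambda\le W_bJ_\lambda$ on $\Omega$ when $1/2\le\lambda\le1$.

Now consider the function
\[
G(\lambda)=\int_\Omega F(\theta+\lambda h(\theta))\,
\overline{Q(\theta)}\,d\theta.
\]
The Cauchy--Schwarz inequality on the complement of $\Omega$ shows that
\begin{equation}\label{zero}
|G(0)-\langle F,Q\rangle|\le n^{-1}\|F\|_\infty.
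\end{equation}
For $1/2\le\lambda\le1$, our bound on $|Q|$, the identity
$W_b\circ T_\lambda=W_b$, and \eqref{change} give
$|G(\lambda)|\le\int|F|W_b$. To estimate this integral, write
$\theta'=(\theta_{b+1},\dots,\theta_n)$ and apply \eqref{hyper} in the
first $b$ variables. By Minkowski's inequality,
$\|W_b\|_2\le1+\int\|Q(\cdot,\theta')\|_4^2\,d\theta'\le1+2^\kappa$.
Therefore, for $1/2\le\lambda\le1$,
\begin{equation}\label{interval}
|G(\lambda)|\le\|W_b\|_2\int\|F(\cdot,\theta')\|_2\,d\theta'
\le2^\kappa(1+2^\kappa)\|F\|_1.
\end{equation}

It remains to extrapolate from the interval $[1/2,1]$ to the point~$0$.
For fixed $\theta$, the function
$\lambda\mapsto F(\theta+\lambda h(\theta))$ is a linear combination of
exponentials $e^{i\xi\lambda}$ with $\xi$ real and
$|\xi|\le4\pi\delta L$, and it is bounded by $\|F\|_\infty$ on the whole
real line. Bernstein's inequality says that differentiation multiplies
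the supremum of such a function by at most $4\pi\delta L$. Hence
\[
\sup|G^{(9)}|\le(4\pi\delta L)^9\|F\|_\infty\le Cn^{-1}\|F\|_\infty.
\]
So on $[0,1]$ the function $G$ is within $Cn^{-1}\|F\|_\infty$ of its
Taylor polynomial of degree~$8$. The modulus at $0$ of a polynomial of
that degree is at most an absolute constant times its maximum modulus on
$[1/2,1]$. The lemma now follows from \eqref{zero} and~\eqref{interval}.
\end{proof}

The second lemma replaces the hypothesis on individual variables by a
crude bound on individual coefficients. It is important that the exponent
$D$ may be any constant.

\begin{lemma}\label{spread}
Fix $a>0$ and a positive integer~$D$. Let $R$ be a polynomial in the
variables indexed by a set $X\subset\{1,\dots,n\}$. Suppose that all
terms of $R$ have degree between $aL$ and $L/30$, that $\|R\|_2\le1$, and
that $|\widehat R(\beta)|^2\le n^D\nu_X(\beta)$ for all~$\beta$. Then
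\[
|\langle g,R\rangle|\le Cr\|g\|_\infty
\]
for every $g$ analytic near the closed unit polydisc. The constant $C$
and the required size of $n$ depend only on $a$, $D$, and~$A$.
\end{lemma}

\begin{proof}
Averaging $g(\zeta z)$ over $|\zeta|=1$ against a de la Vall\'ee Poussin
kernel produces a polynomial of degree at most $L$ and norm at most
$3\|g\|_\infty$ that has the same terms as $g$ up to degree $L/30$. We
may therefore assume that $\deg g\le L$ and $\|g\|_\infty\le1$.

Let $\mu$ be the measure on multi-indices given by
$\mu(\beta)=|\widehat R(\beta)|^2$, and put
\[
\mu_j=\mu\{\beta:\beta_j>0\},\qquad
\mu_{ij}=\mu\{\beta:\beta_i>0,\ \beta_j>0\}.
\]
Define constants $\Lambda$ and $\kappa$ by $(a/2)\log\Lambda=D+4$ and
$\kappa=4D+12$. Let $H=\{j\in X:\mu_j>\Lambda p\}$, and for
$j\in X\setminus H$ let $B_j=\{i\in X:\mu_{ij}>pn^{-1/2}\}$. No term of
$R$ involves more than $L$ variables, so $\sum_j\mu_j\le L$ and
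$\sum_i\mu_{ij}\le L\mu_j$. Thus
\[
\Lambda p\,\#H\le L,\qquad \#B_j\le\Lambda L\sqrt n.
\]
Since $\mu\le n^D\nu_X$, inequality \eqref{tail} gives
\[
\mu\{\beta:|\beta|_H\ge aL/2\}\le n^D\Lambda^{-aL/2}e^{2L}=n^{-2}.
\]
With $n^{1/4}$ in place of $\Lambda$, it also gives
\[
\mu\{\beta:|\beta|_{B_j}\ge\kappa\}
\le n^{D-\kappa/4}\exp(2\Lambda AL^2n^{-1/4})\le2n^{-3}.
\]

Call $\beta$ \emph{good} if $\widehat R(\beta)\ne0$, $|\beta|_H<aL/2$,
and $|\beta|_{B_j}<\kappa$ for all $j\in X\setminus H$. The remaining
terms of $R$ have total $\mu$-measure at most $3n^{-2}$, so they
contribute at most $2/n$ to $|\langle g,R\rangle|$. For good $\beta$ we
have $|\beta|_{X\setminus H}\ge aL/2$. Define, for $j\in X\setminus H$,
\[
R_j(z)=\sum_{\beta\text{ good},\ \beta_j>0}
\frac{\widehat R(\beta)}{|\beta|_{X\setminus H}}\,z^\beta.
\]
The operator $z_j\partial_j$ multiplies $z^\beta$ by $\beta_j$, so the
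contribution of the good terms to $\langle g,R\rangle$ is exactly
$\sum_{j\in X\setminus H}\langle z_j\partial_jg,R_j\rangle$.

Put $\sigma=2\sqrt{\Lambda p}/(aL)$. The definitions of $H$ and $B_j$
imply that $\|R_j\|_2\le\sigma$ and that
$\sum_{\beta:\,\beta_i>0}|\widehat{R_j}(\beta)|^2\le\sigma^2n^{-1/2}$
for $i\notin B_j$. Hence Lemma~\ref{transport} applies with
$F=z_j\partial_jg$, $Q=R_j/\sigma$, and $B=B_j$. Using \eqref{gradient},
we conclude that
\[
|\langle g,R\rangle|
\le\frac2n+C\sigma\sum_j
\bigl(\|\partial_jg\|_1+n^{-1}\|\partial_jg\|_\infty\bigr)
\le\frac2n+2eC\sigma L=O(r).\qedhere
\]
\end{proof}

The third lemma serves the upper bound for~$K_n$. It provides a function
of one variable, bounded by~$1$, the squared moduli of whose coefficients
nearly form a geometric probability distribution.

\begin{lemma}\label{chirp}
Let $0<u\le1/16$ and $q=1-u$. There is an analytic function
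$\varphi(\zeta)=\sum_{l\ge1}b_l\zeta^l$ with $|\varphi|\le1$ in the unit
disk such that
\[
\biggl(\sum_{l\ge1}\Bigl(|b_l|-\sqrt{uq^{l-1}}\Bigr)^2\biggr)^{1/2}
\le Cu^{1/32},
\]
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Write $\mathbf e(x)=e^{2\pi ix}$ and $\eta=u^{1/4}$, and let
\[
\psi(\zeta)=\sum_{l\ge0}\sqrt{uq^l}\;
\mathbf e\bigl(-(1-\eta)q^l/u\bigr)\,\zeta^l.
\]
Then $\psi$ is analytic near the closed disk, and $\|\psi\|_2=1$. For
$s\ge1$, the $s$th Fourier coefficient of $|\psi|^2$ is
\[
\gamma_s=q^{s/2}\sum_{l\ge0}uq^l\,\mathbf e(\tau q^l),
\qquad\text{where }\tau=(1-\eta)(1+q+\dots+q^{s-1}).
\]
We estimate $\gamma_s$ in two ways.

The interval $[q^{l+1},q^l]$ has length $uq^l$, and for $x$ in this
interval we have $|\tau q^l-sx|\le|\tau-s|+su\le\eta s+2s^2u$. Comparing
the sum with $\int_0^1\mathbf e(sx)\,dx=0$, we find that
\begin{equation}\label{small}
|\gamma_s|\le2\pi(\eta s+2s^2u).
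\end{equation}

For the other estimate, put $x_l=\tau uq^l$ and
$\Phi(x)=x/(1-\mathbf e(-x))$. The numbers $x_l$ decrease to $0$ from
$x_0=(1-\eta)(1-q^s)$, and
\[
\gamma_s=\frac{q^{s/2}}{\tau}\sum_{l\ge0}\Phi(x_l)
\bigl(\mathbf e(\tau q^l)-\mathbf e(\tau q^{l+1})\bigr).
\]
The function $\Phi$ is regular on $[0,1)$ and has a simple pole at~$1$,
so its supremum and its total variation on $[0,x_0]$ are at most
$C/(1-x_0)$. Moreover, $1-x_0\ge\max(\eta,q^s)$, and
$\tau\ge\frac12sq^{s/2}$ by the inequality of the means. Summation by
parts now gives
\begin{equation}\label{large}
|\gamma_s|\le\frac{C}{s\max(\eta,q^s)}.
\end{equation}

Use \eqref{small} for $s\le u^{-1/8}$ and \eqref{large} for larger~$s$,
noting that $q^s\ge1/4$ when $s\le1/u$. The result is
\[
\sum_{s\ge1}|\gamma_s|^2
\le C\bigl(\eta^2u^{-3/8}+u^{1/8}+\eta^{-2}u\bigr)\le Cu^{1/8}.
\]
Hence the number $\varepsilon=\bigl\||\psi|-1\bigr\|_2$ satisfies
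$\varepsilon\le\bigl\||\psi|^2-1\bigr\|_2\le Cu^{1/16}$.

Let $\chi$ be the outer function with boundary modulus
$1/\max(1,|\psi|)$ and with $\chi(0)>0$. Then $|\chi|\le1$,
$|\psi\chi|\le1$, and
$\chi(0)=\exp(-\int\log^+|\psi|)\ge1-\varepsilon$. It follows that
$\|1-\chi\|_2^2\le2-2\chi(0)\le2\varepsilon$, and so
\[
\|\psi-\psi\chi\|_2\le\|1-\chi\|_2+2\varepsilon\le Cu^{1/32}.
\]
The function $\varphi(\zeta)=\zeta\psi(\zeta)\chi(\zeta)$ has the
required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{majorant}]
We start with the upper bound for $M_n(r)$. Let
$f=\sum_\alpha c_\alpha z^\alpha$ have modulus less than~$1$ in the unit
polydisc. By a dilation, we may assume that $f$ is analytic near the
closed polydisc.

Terms of low degree need only the standard estimates. The homogeneous
part $f_m$ of degree $m\ge1$ has $\|f_m\|_\infty\le1$, so
\eqref{hyper} and \eqref{gradient} give
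$\sum_j\|\partial_jf_m\|_2\le em2^{m-1}$. Also
\[
\sum_{|\beta|=m-1}p^{|\beta|}\le4^{m-1}(1-p/4)^{-n}\le4^{m-1}e^{t/2}.
\]
By the Cauchy--Schwarz inequality,
\[
\sum_{|\alpha|=m}|c_\alpha|r^m
=\frac rm\sum_j\sum_{|\beta|=m-1}
|\widehat{\partial_jf_m}(\beta)|\,r^{|\beta|}
\le er\,4^{m-1}e^{t/4}.
\]
The sum of these quantities over $1\le m\le t/10$ is $O(re^{t/2})$.

For the other terms, observe that
$r^{|\alpha|}=(1-p)^{-n/2}\sqrt{\nu(\alpha)}$ and that
$(1-p)^{-n/2}=(1+o(1))e^{t/2}$. So it suffices to prove that
\begin{equation}\label{goal}
\sum_{|\alpha|>t/10}|c_\alpha|\sqrt{\nu(\alpha)}\le Cr.
\end{equation}

Fix an integer $N$ with $\log N\ge30(4A+2)$, and divide $\{1,\dots,n\}$
into $N$ blocks, each of size at most $2n/N$. For each block $X$,
inequality \eqref{tail} with $\Lambda=N$ gives
\[
\nu\{\alpha:|\alpha|_X\ge L/30\}\le N^{-L/30}e^{4t}\le n^{-2}.
\]
Since $\sum|c_\alpha|^2\le1$, the multi-indices with
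$|\alpha|_X\ge L/30$ for some block $X$ contribute at most
$\sqrt N/n=O(r)$ to~\eqref{goal}. Every other $\alpha$ in \eqref{goal}
has $|\alpha|\le NL$, and it satisfies $aL\le|\alpha|_X\le L/30$ for at
least one block~$X$, where $a=1/(10AN)$. Assign $\alpha$ to one such
block.

Fix a block~$X$. The contribution of the multi-indices assigned to $X$
equals $\langle f,Q\rangle$, where
$Q=\sum\omega_\alpha\sqrt{\nu(\alpha)}\,z^\alpha$, the sum runs over those
multi-indices, and the $\omega_\alpha$ are suitable numbers of
modulus~$1$. Write $z=(x,y)$, with $x$ the variables in~$X$, and expand
$Q(x,y)=\sum_\beta Q_\beta(y)x^\beta$. Then
$\|Q_\beta\|_2^2\le\nu_X(\beta)$, and $\|Q\|_2\le1$.

Let $D=2N+2$. For each $y$ in the torus, form $R_y(x)$ by deleting from
$Q(x,y)$ the terms for which $|Q_\beta(y)|^2>n^D\nu_X(\beta)$. By
\eqref{hyper},
\[
\int\|Q(\cdot,y)-R_y\|_2^2\,dy
\le\sum_\beta\frac{\|Q_\beta\|_4^4}{n^D\nu_X(\beta)}
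\le\frac{4^{NL}}{n^D}\sum_\beta\|Q_\beta\|_2^2\le n^{-2}.
\]
For every $y$, the polynomial $R_y/(1+\|R_y\|_2)$ satisfies the
hypotheses of Lemma~\ref{spread}. Applying that lemma with
$g=f(\cdot,y)$, we get
\[
|\langle f,Q\rangle|\le\frac1n+Cr\int(1+\|R_y\|_2)\,dy\le\frac1n+2Cr.
\]
The constants $N$, $a$, and $D$ depend only on~$A$. Summing over the $N$
blocks proves \eqref{goal}, and with it the upper bound.

We obtain the lower bound for $M_n(r)$ from an explicit polynomial. Take
$u=r^2/(1+r^2)$ and $q=1-u$, and let $\varphi=\sum_{l\ge1}b_l\zeta^l$ be
the function of Lemma~\ref{chirp}. Given $z$ in the closed unit polydisc,
set $y_0=1$ and define recursively
\[
x_k=\sum_{j=0}^{k-1}b_{k-j}\,y_j\quad(1\le k\le n+1),\qquad
y_k=z_kx_k\quad(1\le k\le n).
\]
Let $f(z)=x_{n+1}$. The number $x_k$ is the coefficient of $\zeta^k$ in
$\varphi(\zeta)\sum_{j=0}^ny_j\zeta^j$. Since $|\varphi|\le1$, Parseval's
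identity gives
\begin{equation}\label{energy}
\sum_{k=1}^{n+1}|x_k|^2\le\sum_{j=0}^n|y_j|^2\le1+\sum_{k=1}^n|x_k|^2.
\end{equation}
Thus $|f(z)|\le1$.

A set $S=\{j_1<\dots<j_m\}\subset\{1,\dots,n\}$ determines $m+1$
\emph{gaps} $l_i=j_{i+1}-j_i$, where $j_0=0$ and $j_{m+1}=n+1$. Unwinding
the recursion shows that
\[
f(z)=\sum_Sb_{l_0}b_{l_1}\cdots b_{l_m}\prod_{j\in S}z_j.
\]
Write $|b_l|=w_l\sqrt{uq^{l-1}}$. Because the gaps add up to $n+1$ and
$r^2=u/q$, we have
\[
r^m|b_{l_0}\cdots b_{l_m}|
=\sqrt u\,q^{-n/2}\cdot u^mq^{n-m}\cdot w_{l_0}\cdots w_{l_m}.
\]
The middle factor is the probability of obtaining $S$ when each index is
selected independently with probability~$u$. The last factor is at least
$1-\sum_i|1-w_{l_i}|$.

The random set $S$ is empty with probability $q^n$. Leaving that case
aside, the expected number of gaps of length $l$ is at most
$(nu+2)uq^{l-1}$: the interior gaps account for at most $nu^2q^{l-1}$,
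and each of the two end gaps for at most $uq^{l-1}$. By the
Cauchy--Schwarz inequality and Lemma~\ref{chirp},
$\sum_luq^{l-1}|1-w_l|\le Cu^{1/32}$. Summing over the nonempty sets~$S$,
we arrive at
\[
M_n(r)\ge\sqrt u\,q^{-n/2}\bigl(1-q^n-C(nu+2)u^{1/32}\bigr).
\]
In our range of $r$, the last factor tends uniformly to~$1$, while
$\sqrt u\,q^{-n/2}=r(1+r^2)^{(n-1)/2}=(1+o(1))\,re^{t/2}$.
\end{proof}

\begin{remark}
Knese \cite{Knese} introduced the Bohr--Agler radius. It is defined like
$K_n$, but using only those $f$ for which $\|f(T_1,\dots,T_n)\|\le1$ for
all commuting strict contractions $T_j$ on a Hilbert space, so it is at
least~$K_n$. Inequality \eqref{energy} remains valid when $y_0$ is a unit
vector and $y_k=T_kx_k$. Our example therefore belongs to this smaller
class, and both bounds of Theorem~\ref{main} hold for the Bohr--Agler
radius as well. The lower bound also holds for the Bohr radius of every
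complete Reinhardt domain in $\mathbb C^n$, since that radius is at least
$K_n$ by \cite[Theorem~3]{BK}.
\end{remark}

\begin{remark}
The lower bounds for $K_n$ in \cite{DFOOS,BPS,PT} come from estimates for
the constants in the polynomial Bohnenblust--Hille inequality. We do not
use that inequality, but we owe to those papers the device of applying a
hypercontractive estimate such as \eqref{hyper} to one group of variables
and a bound in the supremum norm to the others. Dividing the coordinates
into blocks in order to lower the degree is central to~\cite{PT}. In
Lemma~\ref{transport}, the map $T_1$ is a truncation of the triangular
map of Knothe \cite{Knothe} and Rosenblatt \cite{Rosenblatt}, and the
passage to $T_\lambda$ follows the displacement interpolation of
McCann~\cite{McCann}. The hypothesis of that lemma is a condition of low
influences, as in~\cite{MOO}. On the Boolean cube, an analogue of
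\eqref{gradient} is used in \cite{FHKL} to sum the $L^1$ norms of
derivatives.
\end{remark}

\begin{remark}
The upper bound for $K_n$ in \cite{BK} uses homogeneous polynomials with
random signs. Our example is closer to the chains of unitary matrices of
Bohnenblust and Hille \cite{BH}, versions of which are applied to Bohr
radii in \cite{Knese} and~\cite{PT}. It is the transfer function of a
single triangular Toeplitz contraction, and so it carries many degrees at
once. The function $\psi$ in Lemma~\ref{chirp} is modeled on the
oscillating sums from which flat polynomials are built (see
\cite{Kahane}), and \eqref{large} is obtained by the method of Kusmin and
Landau.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BPS}
F. Bayart, D. Pellegrino, and J. B. Seoane-Sep\'ulveda, \emph{The Bohr
radius of the $n$-dimensional polydisk is equivalent to
$\sqrt{(\log n)/n}$}, Adv. Math. \textbf{264} (2014), 726--746.

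\bibitem{BK}
H. P. Boas and D. Khavinson, \emph{Bohr's power series theorem in several
variables}, Proc. Amer. Math. Soc. \textbf{125} (1997), 2975--2979.

\bibitem{BH}
H. F. Bohnenblust and E. Hille, \emph{On the absolute convergence of
Dirichlet series}, Ann. of Math. (2) \textbf{32} (1931), 600--622.

\bibitem{Bohr}
H. Bohr, \emph{A theorem concerning power series}, Proc. London Math.
Soc. (2) \textbf{13} (1914), 1--5.

\bibitem{DF}
A. Defant and L. Frerick, \emph{A logarithmic lower bound for
multi-dimensional Bohr radii}, Israel J. Math. \textbf{152} (2006),
17--28.

\bibitem{DFOOS}
A. Defant, L. Frerick, J. Ortega-Cerd\`a, M. Ouna\"{\i}es, and K. Seip,
\emph{The Bohnenblust--Hille inequality for homogeneous polynomials is
hypercontractive}, Ann. of Math. (2) \textbf{174} (2011), 485--497.

\bibitem{FHKL}
Y. Filmus, H. Hatami, N. Keller, and N. Lifshitz, \emph{On the sum of the
$L_1$ influences of bounded functions}, arXiv:1404.3396.

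\bibitem{Kahane}
J.-P. Kahane, \emph{Sur les polyn\^omes \`a coefficients unimodulaires},
Bull. London Math. Soc. \textbf{12} (1980), 321--342.

\bibitem{Knese}
G. Knese, \emph{Three radii associated to Schur functions on the
polydisk}, Proc. Amer. Math. Soc. Ser. B \textbf{12} (2025), 48--63.

\bibitem{Knothe}
H. Knothe, \emph{Contributions to the theory of convex bodies}, Michigan
Math. J. \textbf{4} (1957), 39--52.

\bibitem{McCann}
R. J. McCann, \emph{A convexity principle for interacting gases}, Adv.
Math. \textbf{128} (1997), 153--179.

\bibitem{MOO}
E. Mossel, R. O'Donnell, and K. Oleszkiewicz, \emph{Noise stability of
functions with low influences: invariance and optimality}, Ann. of Math.
(2) \textbf{171} (2010), 295--341.

\bibitem{PT}
D. M. Pellegrino and E. V. Teixeira, \emph{Polynomial growth of complex
polynomial Bohnenblust--Hille constants}, preprint, 2026,
arXiv:2608.16584.

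\bibitem{Rosenblatt}
M. Rosenblatt, \emph{Remarks on a multivariate transformation}, Ann.
Math. Statist. \textbf{23} (1952), 470--472.

\end{thebibliography}

\end{document}
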